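\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\N{\mathbb N}
\def\OC{\mathcal O}\def\KC{\mathcal K}\def\g{\mathfrak g}
\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}\def\fsu{\mathfrak{su}}
\def\U{{\rm U}}\def\Sp{{\rm Sp}}\def\SO{{\rm SO}}\def\Or{{\rm O}}

\begin{document}

\title[Higher cohomology groups of nilpotent orbits]{The higher cohomology groups of nilpotent orbits in classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical real simple Lie algebras in which every nilpotent orbit is formal are classified. For each of them, the de Rham cohomology ring of every nilpotent orbit is computed, with a product formula for its Poincar\'e polynomial. The Betti numbers of the remaining orbits in $\fsl_n(\R)$ and $\fso(n,\C)$ are expressed through coefficients of a Dyson-type product. For all classical Lie algebras, closed formulas are given up to degree four. It is shown that no formula of the same kind exists in degree five.
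\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivations}
Let $\OC_X$ be the adjoint orbit of a nilpotent element $X$ of a real simple Lie algebra $\g$. Its cohomology has been studied either for special orbits or in small degrees. For complex $\g$, Juteau \cite{Ju} found the integral cohomology of the minimal orbit, and Crooks \cite{Cr} found the equivariant cohomology of the minimal and regular orbits. The group $H^2(\OC_X,\R)$ was computed by Biswas and Chatterjee \cite{BC} for complex $\g$, and by Chatterjee and Maity \cite{CM} for most orbits in the exceptional real forms.

The starting point of this paper is the work of Biswas, Chatterjee and Maity \cite{BCM1}, which computes $H^1$ and $H^2$ for the classical real forms. The same authors later completed the description of the classical orbits, up to homotopy, as compact homogeneous spaces \cite{BCM2}. They also gave Lie theoretic descriptions of $H^3$ and $H^4$ of a general homogeneous space \cite{BCM3}. It is natural to ask for a rule that reads \emph{all} the Betti numbers from the signed Young diagram. We prove such a rule for an explicit list of Lie algebras, and we exhibit an arithmetic obstruction to it in general.

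\subsection{Description of the results}
A manifold is \emph{formal} if its de Rham algebra is joined to its cohomology by quasi-isomorphisms of commutative differential graded algebras.

\begin{theorem}\label{main}
Let $\g$ be a non-compact classical real simple Lie algebra. All nilpotent orbits in $\g$ are formal if and only if $\g$ is one of the following, where $p\ge q$:
\begin{enumerate}
\item[(a)] $\fsl_n(\C)$, $\fsl_n(\HH)$, $\fsp(n,\C)$, $\fsp(n,\R)$ or $\fso^*(2n)$;
\item[(b)] $\fsl_n(\R)$ or $\fso(n,\C)$, with $n$ odd or $n\le 6$;
\item[(c)] $\fsu(p,q)$ or $\fsp(p,q)$, with $p\le q+1$ or $p\ge 2q$;
\item[(d)] $\fso(p,q)$ with $q\le2$;
\item[(e)] $\fso(p,q)$ with $p,q$ odd, and $q\le5$, or $p>2q$, or $p=q\le15$, or $(p,q)=(9,7)$;
\item[(f)] $\fso(p,q)$ with $p$ odd, $q\in\{4,6\}$ and $p>2q$, or $\fso(5,4)$.
\end{enumerate}
In these Lie algebras the cohomology ring of every nilpotent orbit is the tensor product of an explicit complete intersection and an exterior algebra, and its Poincar\'e polynomial is an explicit product.
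\end{theorem}

The formulas are in Theorems \ref{thm-A}, \ref{thm-B}, \ref{thm-C}, \ref{thm-so} and Remark \ref{n6}. They also cover many orbits in the other classical Lie algebras. For example, if $X\in\fsl_n(\C)$ has $r$ Jordan blocks, of which $t_d$ have size $d$, then
\[
\sum_k b_k(\OC_X)z^k=\frac{\prod_{j=1}^r(1-z^{2j})}{\prod_d\prod_{j=1}^{t_d}(1-z^{2j})}\ \prod_{j=r+1}^n(1+z^{2j-1}).
\]
For the remaining orbits in $\fsl_n(\R)$ and $\fso(n,\C)$, Theorem \ref{thm-euler} gives all Betti numbers in terms of the ranks of explicit integer matrices. We do not have a closed evaluation of these ranks.

Theorem \ref{low} completes the computation of $b_1,\dots,b_4$ for all orbits in all classical Lie algebras. For a fixed number of rows, the answer involves only linear conditions and congruences on the row lengths. Degree four is the last degree with this property. Indeed, Theorem \ref{fifth} gives orbits in $\fsu(q+4,q)$, with partition $[1^2,\,2k+1,\,2l+1,\,2m]$, for which
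\[
H^5(\OC_X,\R)\ne0\iff \OC_X\text{ is formal}\iff k^2+l^2=m(k+l)+2m^2 .
\]
It follows that Hilbert's tenth problem can be encoded in fifth Betti numbers (Corollary \ref{h10}). The same happens in degree eleven for the series $\fsp(p,q)$ and $\fso(p,q)$.

\subsection{Underlying difficulties and the strategy}
We apply Cartan's model to the compact homogeneous spaces of \cite{BCM1,BCM2}. This is a Koszul complex whose relations are weighted power sums and Euler classes. There are usually far more relations than variables, and the problem is to decide when the surplus ones are redundant. One family of power sums is controlled by a linear recurrence. For indefinite and Hermitian real forms two families interact, and we use one of them to shorten the recurrence of the other.

\subsection{Organization of the paper}
Section \ref{s2} recalls the compact models, and Section \ref{s3} collects general facts on homogeneous spaces. Cohomology rings are computed in Section \ref{s4}. Section \ref{s5} constructs non-formal orbits and proves Theorem \ref{main}. Section \ref{s6} treats the degrees up to five.

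\section{Notation and background}\label{s2}

Cohomology has real coefficients, and $P_Z(z)$ is the Poincar\'e series of $Z$. We write $[s]_\kappa:=\{\kappa,2\kappa,\dots,s\kappa\}$; unions of such lists are taken with multiplicities. Throughout, $X\neq0$.

\subsection{Compact models of nilpotent orbits}
We use the parametrization of orbits by (signed) Young diagrams \cite[\S9.3]{CoM}, \cite[\S4]{BCM1}. A \emph{block} $\alpha$ consists of all rows of a given length $d_\alpha$ and, where signs are attached, a given sign. Let $t_\alpha$ be the number of its rows.

For $\fsu(p,q)$, $\fsp(p,q)$ and $\fso(p,q)$ each row has a \emph{signature} $(a_\alpha,b_\alpha)$, with $a_\alpha+b_\alpha=d_\alpha$ and $|a_\alpha-b_\alpha|\le1$. A block of odd length is determined by its signature. Every collection of rows whose signatures add up to $(p,q)$ occurs, except that in $\fso(p,q)$ even lengths must have even multiplicity.

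The orbit $\OC_X$ retracts onto $M/K$, where $M$ and $K$ are maximal compact subgroups of the ambient connected group and of the centralizer of $X$. We use ${\rm GL}_n(\C)$ and $\U(p,q)$ in place of ${\rm SL}_n(\C)$ and ${\rm SU}(p,q)$, which does not change the orbits. The following description is contained in \cite[\S4]{BCM1} and \cite[\S3]{BCM2}. One has $K=M\cap\prod_\alpha K_\alpha$, where, with $t=t_\alpha$:
\[
\begin{array}{c|c|c|c|c}
&\g&M&K_\alpha\ (d_\alpha\text{ odd})&K_\alpha\ (d_\alpha\text{ even})\\ \hline
{\rm I}&\fsl_n(\C)&\U(n)&\U(t)&\U(t)\\
&\fsl_n(\HH)&\Sp(n)&\Sp(t)&\Sp(t)\\
&\fsl_n(\R)&\SO(n)&\Or(t)&\Or(t)\\
&\fso(n,\C)&\SO(n)&\Or(t)&\Sp(t/2)\\
&\fsp(n,\C)&\Sp(n)&\Sp(t/2)&\Or(t)\\ \hline
{\rm II}&\fsp(n,\R)&\U(n)&\U(t/2)&\Or(t)\\
&\fso^*(2n)&\U(n)&\U(t)&\Sp(t)\\ \hline
{\rm III}&\fsu(p,q)&\U(p)\times\U(q)&\U(t)&\U(t)\\
&\fsp(p,q)&\Sp(p)\times\Sp(q)&\Sp(t)&\U(t)\\
&\fso(p,q)&\SO(p)\times\SO(q)&\Or(t)&\U(t/2)
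\end{array}
\]
Let $r:={\rm rank}\,K$, and let $x_1,\dots,x_r$ be the standard coordinates on a maximal torus of $K$, placed in degree $2$. We write $d_i,a_i,b_i$ for the data of the block of $x_i$. The non-zero weights of $K$ on the standard complex representation of $M$, or of its two factors, are as follows.
\begin{itemize}
\item[I.] The weights $x_i$ for $\fsl_n(\C)$, and $\pm x_i$ otherwise, each with multiplicity $d_i$.
\item[II.] The weights $x_i$ and $-x_i$, with multiplicities $\lceil d_i/2\rceil$ and $\lfloor d_i/2\rfloor$.
\item[III.] The weights $x_i$ for $\fsu(p,q)$, and $\pm x_i$ otherwise, with multiplicity $a_i$ for the first factor and $b_i$ for the second.
\end{itemize}

\subsection{Characteristic classes}\label{char}
Put $y_i:=x_i$ and $\kappa:=2$ for $\fsl_n(\C)$ and $\fsu(p,q)$. Otherwise put $y_i:=x_i^2$ and $\kappa:=4$. Let $R_0$ be the ring of polynomials in the $y_i$ that are symmetric in each block.

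The ring $R:=H^*(BK)$ is the ring of invariants of the Weyl group of $K$ in $\R[x]$. It contains the polynomial ring $\bigotimes_\alpha H^*(BK_\alpha)$. The generators of this ring have degrees $[t]_2$ for a factor $\U(t)$, and $[t]_4$ for a factor $\Sp(t)$, $\Or(2t)$ or $\Or(2t+1)$.

When $M$ is orthogonal, intersecting with $M$ imposes the condition $\prod\det=1$ on certain families of blocks of odd length. In case I there is one family, consisting of all such blocks. In case III there are two, namely those with $a_\alpha$ odd and those with $b_\alpha$ odd. Each non-empty family in which every $t_\alpha$ is even contributes one more generator of $R$, the product $\epsilon=\prod x_i$ over the family, with the relation $\epsilon^2=\prod y_i$. It contributes a factor $1+z^{\deg\epsilon}$ to $P_{BK}$. Thus $R$ is a complete intersection, it is free over $R_0$, and $P_{BK}$ is an explicit product.

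Let $I\subset R$ be the ideal generated by the image of $H^{>0}(BM)$, and put $A:=R/I$. The ideal $I$ is generated by all the power sums of the weights listed above, together with the following Euler classes:
\begin{itemize}
\item $e=\prod x_i^{d_i}$, if $\g=\fsl_n(\R)$ or $\fso(n,\C)$ and every $t_\alpha$ is even;
\item $e_+=\prod x_i^{a_i}$ if $p=2\sum a_i$, and $e_-=\prod x_i^{b_i}$ if $q=2\sum b_i$, for $\g=\fso(p,q)$.
\end{itemize}
Outside these cases the Euler class restricts to zero, and we say that it does not occur.

\section{The cohomology of compact homogeneous spaces}\label{s3}

The results of this section are essentially classical; see \cite{Ca,GHV,FH}, and \cite{Am} for other non-formal homogeneous spaces. We give the arguments because $K$ may be disconnected.

For homogeneous elements $f_j$ of an evenly graded ring $S$, let $\KC(S;f)$ be the Koszul complex $S\otimes\Lambda(\xi_1,\xi_2,\dots)$ with $d\xi_j=f_j$. If the $f_j\in R$ are the images of polynomial generators of $H^*(BM)$, then
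\begin{equation}\label{cartan}
\KC(R;f)\ \text{ is a commutative differential graded model of }\ M/K.
\end{equation}
For connected $K$ this is Cartan's theorem. In general, $M/K$ is homotopy equivalent to the principal $M$-bundle $EK\times_KM$ over $BK$. As $M$ is connected, the monodromy is trivial and the generators of $H^*(M)$ transgress to the $f_j$. Hence $A_{PL}(BK)\otimes\Lambda(\xi)$ is a model of the total space. Moreover, $H^*(BK^\circ)$ is a polynomial ring on a $K/K^\circ$-stable subspace. Lifting this subspace equivariantly to cocycles and taking invariants gives a quasi-isomorphism $R\to A_{PL}(BK)$. This proves \eqref{cartan}.

For a list $\Delta$ of positive even integers, set
\begin{equation}\label{Pi}
\Pi(\Delta):=P_M(z)\,P_{BK}(z)\prod_{\delta\in\Delta}\frac{1-z^\delta}{1+z^{\delta-1}}.
\end{equation}
We say that $\OC_X$ has \emph{type $\Delta$} if $I$ is generated by $r$ homogeneous elements whose degrees form the list $\Delta$.

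\begin{proposition}\label{koszul}\mbox{}
\begin{enumerate}
\item If $\OC_X$ has type $\Delta$, then it is formal, $P_{\OC_X}=\Pi(\Delta)$, and $H^*(\OC_X)\simeq A\otimes\Lambda$ as graded algebras. Here $\Lambda$ is obtained from the exterior algebra $H^*(M)$ by deleting one generator of degree $\delta-1$ for each $\delta\in\Delta$.
\item In general $P_{\OC_X}\equiv\Pi(\Delta)\pmod{z^5}$, where $\Delta$ lists the degrees of the minimal generators of $I$ of degree at most $4$.
\item The orbit $\OC_X$ is formal if and only if $A$ is a complete intersection.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a minimal generating set $g$ of $I$ among the $f_j$. Each remaining $\xi_j$ becomes closed after we subtract a suitable $R$-combination of the chosen ones. So $\KC(R;f)\simeq\KC(R;g)\otimes\Lambda$, with zero differential on $\Lambda$.

(1) The ring $R$ is Cohen--Macaulay of dimension $r$, and $A$ is finite dimensional. Hence $g$ has exactly $r$ elements and is a regular sequence. Thus $\KC(R;g)\to A$ is a quasi-isomorphism, and $P_A=P_{BK}\prod(1-z^\delta)$.

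(2) The members of $g$ of degree $2$ are independent linear forms. They form a regular sequence in $\R[x]$, hence in its direct summand $R$. We may therefore replace $R$ by its quotient $\bar R$ by these forms. In degrees at most $4$, the Koszul complex of the other members of $g$ consists of $\bar R^0,\bar R^2,\bar R^4$ and the span of the $\xi_j$ of degree $3$. By minimality this span injects into $\bar R^4$, which gives the congruence.

(3) Write $R$ as the quotient of a polynomial ring $S$ by a regular sequence. Adjoining that sequence to lifts of the $f_j$, and arguing as above, we obtain a Sullivan model $\KC(S;h)\otimes\Lambda$. Here $h$ minimally generates the kernel of $S\to A$. If $A$ is a complete intersection, this model is quasi-isomorphic to $A\otimes\Lambda$.

Conversely, suppose that the model is formal. Then it has a morphism $\phi$ to its cohomology $H$ inducing the identity. The first Koszul homology $H_1(h)$ is a direct summand of the $S$-module $H$. By minimality, each class in it is represented by some $\sum s_j\xi_j$ with $s_j\in S^{>0}$. This class equals $\sum s_j\phi(\xi_j)\in S^{>0}H$. Hence $H_1(h)=S^{>0}H_1(h)$, so $H_1(h)=0$ and $h$ is regular.
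\end{proof}

\section{Cohomology rings of nilpotent orbits}\label{s4}

\subsection{Preparatory results on power sums}
For an integer vector $c=(c_i)$ that is constant on blocks, put $\pi_k(c):=\sum_i c_iy_i^k\in R_0$. Let $J_s(c)$ be the ideal generated by $\pi_1(c),\dots,\pi_s(c)$, and let $J(c):=\bigcup_sJ_s(c)$. We use the same symbols for the extended ideals in $R$. Such sums are known as generalized power sums; see \cite{ER}. The next lemma is a form of Newton's identities.

\begin{lemma}\label{newton}\mbox{}
\begin{enumerate}
\item If exactly $w$ of the $c_i$ are non-zero, then $J(c)=J_w(c)$. If also $\sum c_i\ne0$, then $J(c)=J_{w-1}(c)+(\prod_{c_i\ne0}y_i)$.
\item Let $G_\pm(T):=\prod_{\pm c_i>0}(1-y_iT)^{|c_i|}$. Then $J(c)$ is generated by the coefficients of $G_+-G_-$, and $J(c)=J_s(c)$ if both $G_\pm$ have degree at most $s$.
\item Suppose that $c_i=1$ on a block with $m$ variables. Let $R_0'$ be the ring of block-symmetric polynomials in the other variables, and let $\sum h_kT^k=\prod(1-y_iT)^{-c_i}$, the product being over those variables. Then $R_0/J(c)\simeq R_0'/(h_k:k>m)$.
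\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_j$ be the elementary symmetric functions of the $y_i$ with $c_i\neq0$. Then $\sum_{j=0}^w(-1)^j\sigma_j\pi_{k-j}(c)=0$ for $k\ge w$, where $\pi_0(c)=\sum c_i$. This gives (1).

Since $G_+/G_-=\exp(-\sum_k\pi_k(c)T^k/k)$, the ideal $J_s(c)$ is the smallest one modulo which $G_+\equiv G_-\pmod{T^{s+1}}$. This gives (2).

In (3), the relations say that $\prod(1-y_iT)$ over the distinguished block equals $\sum h_kT^k$. The first $m$ of them eliminate the generators of that block.
\end{proof}

In case III put $p':=\sum_{i=1}^ra_i$ and $q':=\sum_{i=1}^rb_i$. For $\fsu(p,q)$ and $\fsp(p,q)$ we have $(p',q')=(p,q)$.

\begin{proposition}\label{two}\mbox{}
\begin{enumerate}
\item If $p'-q'\in\{0,1\}$ and $s:=\#\{i\mid a_i>b_i\}$, then $J(a)+J(b)=J_s(a-b)+J_{r-s}(b)$.
\item If $p'\ge2q'$ and $s:=\#\{i\mid b_i=0\}$, then $J(a)+J(b)=J_s(a-2b)+J_{r-s}(b)$.
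\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $F_+,F_0,F_-$ be the products $\prod(T-y_i)$ over the indices with $a_i-b_i=1,0,-1$, respectively. Then $\deg F_+=s$, and $v:=\deg F_-$ equals $s$ or $s-1$. By Lemma \ref{newton}(2), we have $J(a-b)=J_s(a-b)$, and $F_+\equiv T^{s-v}F_-$ modulo this ideal.

Write $F:=F_+F_0=\sum\phi_jT^j$, which is monic of degree $r-v$. For $k\ge0$,
\[
\sum_j\phi_j\pi_{k+j}(b)=\sum_ib_iy_i^kF(y_i)=\sum_{a_i<b_i}b_iy_i^k\,(F-T^{s-v}F_-F_0)(y_i)\ \in\ J(a-b).
\]
Taking $k\ge1$ shows that $\pi_l(b)\in J_{l-1}(b)+J(a-b)$ for all $l>r-v$. If $v=s-1$, then $\phi_0\in J(a-b)$, and $k=0$ gives the same conclusion for $l=r-v$. In both cases it holds for all $l>r-s$.

(2) The number $a_i-2b_i$ equals $1$ if $b_i=0$, and is at most $0$ otherwise. For $c=a-2b$, the polynomials $G_\pm$ therefore have degrees $s$ and $s-(p'-2q')\le s$. Apply Lemma \ref{newton}(2) to $a-2b$ and Lemma \ref{newton}(1) to $b$.
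\end{proof}

\subsection{Cohomology of nilpotent orbits in $\fsl_n(\R)$, $\fsl_n(\HH)$ and the complex Lie algebras}
Call $\OC_X$ an \emph{Euler orbit} if $\g=\fsl_n(\R)$ or $\fso(n,\C)$, all multiplicities $t_\alpha$ are even, and $1$ is a part of the partition.

\begin{theorem}\label{thm-A}
In case {\rm I}, every orbit other than an Euler orbit has type $[r]_\kappa$, and $I=J_r(d)$.
\end{theorem}

\begin{proof}
Lemma \ref{newton}(1) gives $J(d)=J_r(d)$ and $y_1\cdots y_r\in J(d)$. If $e$ occurs, then all $d_i\ge2$, so $e$ is a multiple of $y_1\cdots y_r$.
\end{proof}

For an Euler orbit, number the variables block by block, so that $d_i\ge2$ exactly for $i\le s$. Let $R_0'$ be the ring of block-symmetric polynomials in $y_1,\dots,y_s$. With $\delta$ the Kronecker symbol, put
\[
\mu:=\prod_{i\le s}y_i^{\lfloor d_i/2\rfloor},\qquad
\Omega:=\prod_{i\le s}y_i^{\,d_i-n/2}\prod_{i<j\le s}(y_i-y_j)^{d_i+d_j-1+\delta(d_i,d_j)} .
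\]
Let $\lambda(f)$ be the constant term of the Laurent polynomial $f\Omega$. Let $\rho_k$ be the rank of the pairing $(f,g)\mapsto\lambda(\mu fg)$, where $f,g\in R_0'$ and $f$ is homogeneous of degree $k$ in the $y_i$. Only one degree of $g$ contributes, so this is the rank of a finite integer matrix.

\begin{theorem}\label{thm-euler}
For an Euler orbit,
\[
P_{\OC_X}=\Pi([r]_4)-(z^{n-1}+z^n)\Big(\sum_k\rho_kz^{4k}\Big)\prod_{j=r+1}^{n/2-1}(1+z^{4j-1}).
\]
\end{theorem}

\begin{proof}
The relations in \eqref{cartan} are $\pi_1(d),\dots,\pi_{n/2-1}(d)$ and $e=\epsilon\mu$. We have $r<n/2$ because $X\ne0$. By Lemma \ref{newton}(2), the only complex zero of $J(d)=J_r(d)$ is the origin. So $\pi_1(d),\dots,\pi_r(d)$ is a regular sequence. With $A_0:=R_0/J(d)$, the model reduces to
\[
\KC(A_0\oplus\epsilon A_0;\,\epsilon\mu)\otimes\Lambda(\xi_{r+1},\dots,\xi_{n/2-1}),\qquad\deg\xi_j=4j-1.
\]
The element $\epsilon^2\mu$ is divisible by $y_1\cdots y_r$, so it vanishes in $A_0$. Multiplication by $e$ therefore has image $\epsilon\mu A_0$. This proves the formula with $\rho_k$ replaced by the rank of multiplication by $\mu$ on the part of $A_0$ of degree $k$ in the $y_i$.

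The complete intersection $A_0$ satisfies Poincar\'e duality. Its top degree in the $y_i$ is the number of pairs $i<j\le r$ with $d_i\ne d_j$, which equals $-\deg\Omega$. It therefore suffices to show that $\lambda$ induces a non-zero functional on $A_0$.

Put $m:=r-s$ and $D:=d_1+\dots+d_s=n/2-m$. By Lemma \ref{newton}(3), $A_0=R_0'/(h_k:k>m)$, and
\[
h_k=\sum_{i\le s}\operatorname*{Res}_{T=y_i}\frac{T^{k+D-1}}{\prod_{j\le s}(T-y_j)^{d_j}} .
\]
The $i$-th residue is a polynomial multiple of $y_i^{k+D-d_i}/\prod_{j\ne i}(y_i-y_j)^{d_i+d_j-1}$. Its product with $\Omega$ is thus a Laurent polynomial in which every exponent of $y_i$ is at least $k-m$. Hence $\lambda$ kills all multiples of $h_k$ for $k>m$.

Finally, take $f=\prod_{i\le s}y_i^m\prod_{i<j\le s,\ d_i\ne d_j}(y_i-y_j)\in R_0'$. Then $f\Omega=\pm\prod_{i\ne j}(1-y_i/y_j)^{d_i}$. By Dyson's identity \cite{Go}, its constant term is $\pm D!/\prod_{i\le s}d_i!\neq0$.
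\end{proof}

The vanishing used in this proof is closely related to Kadell's orthogonality for the Dyson product; see \cite{KLW}.

\begin{remark}\label{n6}
For $n\le6$ the only Euler partition is $[1^2,2^2]$. If $x_1$ belongs to the rows of length $2$, then $R=\R[y_1,x_2]$ and $I=(2y_1+x_2^2,\ y_1x_2)$. So this orbit has type $\{4,6\}$.
\end{remark}

\subsection{Cohomology of nilpotent orbits in $\fsp(n,\R)$ and $\fso^*(2n)$}
Number the variables so that $d_i$ is odd exactly for $i\le u$, and put $s:=\lceil u/2\rceil$. The power sums of the weights are
\[
f_k=\sum_{i\le u}x_i^k\quad(k\text{ odd}),\qquad f_k=\sum_{i\le r}d_ix_i^k\quad(k\text{ even}).
\]

\begin{theorem}\label{thm-B}
Every nilpotent orbit in $\fsp(n,\R)$ or $\fso^*(2n)$ has type $\{2,6,\dots,4s-2\}\cup[r-s]_4$, and
\[
I=(f_1,f_3,\dots,f_{2s-1},\ f_2,f_4,\dots,f_{2(r-s)}).
\]
\end{theorem}

\begin{proof}
Let $G(T):=\prod_{i\le u}(1+x_iT)=\sum\sigma_kT^k$. Its coefficients lie in $R$, because the blocks of odd length have unitary $K_\alpha$. We have $\log(G(T)/G(-T))=2\sum_{k\text{ odd}}f_kT^k/k$. Hence $f_1,f_3,\dots,f_{2j-1}$ and $\sigma_1,\sigma_3,\dots,\sigma_{2j-1}$ generate the same ideal for every $j$. So $J:=(f_1,f_3,\dots,f_{2s-1})$ contains $\sigma_k$ and $f_k$ for all odd $k$.

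The polynomial $\sum\phi_jT^j:=\prod_{i\le u}(T-x_i)\prod_{i>u}(T^2-x_i^2)$ is monic of degree $2r-u$ and vanishes at every $x_i$. Its coefficients lie in $R$, and $\phi_j\in J$ when $j\not\equiv u\pmod 2$. Take $k\ge1$ with $k\equiv u\pmod 2$. The identity $\sum_j\phi_j\sum_id_ix_i^{k+j}=0$ gives
\[
\sum_{j\equiv u\ ({\rm mod}\ 2)}\phi_jf_{k+j}\ \in\ J\,\R[x]\cap R=J,
\]
where the last equality follows by averaging. Thus $f_{2l}\in J+(f_2,f_4,\dots,f_{2l-2})$ whenever $2l>2r-u$, that is, whenever $l>r-s$.
\end{proof}

\subsection{Cohomology of nilpotent orbits in $\fsu(p,q)$, $\fsp(p,q)$ and $\fso(p,q)$}
Call the pair $(p',q')$ \emph{good} if, possibly after exchanging $a$ and $b$, one of the two hypotheses of Proposition \ref{two} holds. Otherwise call it \emph{bad}. Thus a pair with $p'\ge q'$ is bad exactly when $q'+2\le p'\le2q'-1$. Both entries of a bad pair are at least $3$, and one is at least $5$. Proposition \ref{two} and \S\ref{char} immediately give the following.

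\begin{theorem}\label{thm-C}
In case {\rm III}, suppose that $(p',q')$ is good and that no Euler class occurs. Then $\OC_X$ has type $[s]_\kappa\cup[r-s]_\kappa$, with $s$ and the generators of $I$ as in Proposition \ref{two}.
\end{theorem}

\begin{theorem}\label{thm-so}
Let $\g=\fso(p,q)$, and suppose that $q=2q'$, so that $e_-$ occurs. Let $w:=\#\{i\mid b_i>0\}$.
\begin{enumerate}
\item If $q=2$, or if $q\in\{4,6\}$ and $p>2q$ is odd, then $\OC_X$ has type
\[
[r-w]_4\cup[w-1]_4\cup\{\min(q,4w)\}.
\]
\item If $(p,q)=(5,4)$, then $\OC_X$ has type $\{4,\dots,4\}$, unless it has rows of signature $(2,1)$. In that case it is formal, and its cohomology is an exterior algebra on two generators of degree $7$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $q=2q'$, every block with $b_\alpha>0$ has even multiplicity.

(1) Let $q=2$. Then $e_-=x_i$ for the unique $i$ with $b_i>0$, and $a_i>0$ because $X\ne0$. So $x_i$ divides all $\pi_k(b)$, and also $e_+$ if it occurs. Modulo $x_i$, the $\pi_k(a)$ are the power sums of the other $r-1$ variables. Hence $I=(x_i)+J_{r-1}(a)$.

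In the other case $p=2p'+1$, so $p'\ge2q'$. Put $Y:=\prod_{b_i>0}y_i$. By Proposition \ref{two}(2) and Lemma \ref{newton}(1),
\[
I=J_{r-w}(a-2b)+J_{w-1}(b)+(Y,e_-).
\]
If all $b_i\le2$, then $e_-$ divides $Y$. Otherwise $w=1$, because $q'\le3$, and $Y$ divides $e_-$.

(2) Here $p'=q'=2$, and the possibilities are as follows.
\[
\begin{array}{l|l|l}
(a_i,b_i)&K&I\\ \hline
(2,2)&\U(1)&(y_1)\\
(1,2),(1,0)&S(\Or(2)\times\Or(3))&(y_1,y_2)\\
(1,1),(1,1)&\U(2)&(y_1+y_2,\ x_1x_2)\\
(1,1),(0,1),(1,0)&\U(1)\times\SO(2)\times\SO(3)&(y_1+y_2,\ x_1x_2,\ y_1+y_3)\\
(2,1),(0,1)&S(\Or(2)\times\Or(2))&(y_1,\ y_2,\ x_1x_2)
\end{array}
\]
In the last line $R=\R[y_1,y_2,\epsilon]/(\epsilon^2-y_1y_2)$ and $A=\R$. In the Sullivan model from the proof of Proposition \ref{koszul}(3), the three generators of degree $3$ cancel $y_1,y_2,\epsilon$. Two generators of degree $7$ remain.
\end{proof}

\begin{remark}
Part (1) includes the orbits $[1^{p-4},3^2]$ of $\fso(p,2)$, which are missing from the list for that Lie algebra in the arXiv version of \cite{BCM1}. For them $K=\SO(2)\times\SO(p-4)$.
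\end{remark}

\section{Non-formal nilpotent orbits}\label{s5}

By Proposition \ref{koszul}(3), an orbit is non-formal as soon as $A$ has more minimal relations than generators.

\begin{lemma}\label{bad}
In case {\rm III}, let $q'+2\le p'\le2q'-1$, and suppose that no Euler class occurs. If the pairs $(a_i,b_i)$ are $(1,1)$, $(2,1)$, $q'-2$ copies of $(0,1)$ and $p'-3$ copies of $(1,0)$, then $\OC_X$ is not formal.
\end{lemma}

\begin{proof}
Put $h_k:=\sum_jy_1^{k-j}y_2^j$ and $g_k:=\sum_j(j+1)y_1^{k-j}y_2^j$. By Lemma \ref{newton}(3),
\[
A_0:=R_0/(J(a)+J(b))\simeq\R[y_1,y_2]\big/\big(h_{q'-1},\ y_2^{q'},\ g_k\ (k\ge p'-2)\big).
\]
On forms of degree $2q'-3$, consider the coefficient of $y_1^{q'-2}y_2^{q'-1}$ minus the coefficient of $y_1^{q'-1}y_2^{q'-2}$. This functional kills the multiples of $h_{q'-1}$ and of $y_2^{q'}$. It takes the value $1$ on $y_2^{2q'-1-p'}g_{p'-2}$. Hence $g_{p'-2}\notin(h_{q'-1},y_2^{q'})$.

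As $p'-2\ge q'$, these three forms belong to a minimal generating set. So $A_0$ is not a complete intersection. The ring $A=R\otimes_{R_0}A_0$ is free over $A_0$, and the complete intersection property descends along flat local homomorphisms \cite{Av}. Therefore $A$ is not a complete intersection either.
\end{proof}

\begin{lemma}\label{bad-euler}
The orbits in the following table are not formal. In $\fso(p,q)$ we assume $p\ge q$, the rows of length $3$ have signature $(2,1)$, and those of length $5$ have signature $(2,3)$.
\[
\begin{array}{l|l|l}
\g&\text{partition}&\text{relations of }A\\ \hline
\fsl_n(\R),\ \fso(n,\C),\ n\ge8\text{ even}&[1^{n-6},3^2]&y^{n/2-2},\ y\epsilon,\ \epsilon^2\\
\fso(p,q),\ p\text{ odd},\ q\ge8\text{ even}&[1^{p+q-10},5^2]&y^{q/2-2},\ y\epsilon,\ \epsilon^2\\
\fso(p,q),\ p\text{ even},\ q\ge3\text{ odd}&[1^{p+q-4},2^2]&x^{q-1},\ x\epsilon,\ \epsilon^2\\
\fso(p,q),\ p\text{ even},\ q\ge4\text{ even}&[1^{p+q-4},2^2]&x\epsilon,\ x\epsilon',\ \epsilon^2\pm x^{p-2},\ \epsilon'^2\pm x^{q-2}\\
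\fso(7,4)&[1,2^2,3^2]&x^2,\ x\epsilon,\ \epsilon^2\\
\fso(11,6)&[1,2^2,3^4]&x^2,\ x\epsilon,\ \epsilon^2\\
\fso(9,6)&[1,2^4,3^2]&x^4,\ x^2\epsilon,\ \epsilon^2\\
\fso(7,6)&[1^3,2^2,3^2]&x^4,\ x\epsilon,\ \epsilon^2
\end{array}
\]
\end{lemma}

\begin{proof}
Each line has more minimal relations than variables. So it suffices to check that it gives a presentation of $A$.

In the first two lines, $y$ is the variable of the long rows. Eliminate the rows of length $1$ by Lemma \ref{newton}(3). Each $h_k$ is a non-zero multiple of $y^k$, which gives the first relation. The Euler class is $y\epsilon$, and $\epsilon^2$ vanishes by Lemma \ref{newton}(1).

In the next two lines, $K=\U(1)\times\SO(p-2)\times\SO(q-2)$. Here $x$ is the coordinate of $\U(1)$, and $\epsilon,\epsilon'$ are the Euler classes of the other factors. The same elimination makes their $k$-th Pontryagin classes equal to $(-x^2)^k$. Also $e_+=x\epsilon$, and $e_-=x\epsilon'$ for $q$ even. These give the stated relations.

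In the last four lines, $x$ is the first Chern class of the unitary factor of $K$. For $\fso(7,4)$, $\fso(11,6)$ and $\fso(9,6)$, the ideal $J(a-b)$ kills the Pontryagin classes of the rows of length $3$, including $\epsilon^2$. Then $J(b)$ kills the Pontryagin classes of the unitary factor. For $\U(1)$ this gives $x^2=0$, and for $\U(2)$ it gives $c_2=x^2/2$ and $x^4=0$. The class $e_-$ is $x\epsilon$ or $c_2\epsilon$, respectively.

For $\fso(7,6)$ the pairs $(a_i,b_i)$ are $(1,1),(2,1),(0,1)$. The power sums give $y_2=y_3=-x^2/2$ and $x^4=0$. Hence $\epsilon^2=y_2y_3=0$, while $e_-=x\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cases I and II are settled by Theorems \ref{thm-A} and \ref{thm-B}, Remark \ref{n6} and Lemma \ref{bad-euler}. The Lie algebras $\fsu(p,q)$ and $\fsp(p,q)$ are settled by Theorem \ref{thm-C} and Lemma \ref{bad}.

Let $\g=\fso(p,q)$ with $p\ge q$. We have
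\[
(p,q)=2(p',q')+(p_0,q_0),
\]
where $(p_0,q_0)$ is the sum of the signatures of the blocks of odd multiplicity. These signatures are distinct and have odd length. Conversely, any set of such signatures can be combined with any list of pairs $(a_i,b_i)$. The class $e_+$ occurs exactly when $p_0=0$, and $e_-$ exactly when $q_0=0$.

\emph{Suppose that $q\le2$.} If $q'=1$, Theorem \ref{thm-so} applies. If $q'=0$, a row of length at least $2$ is alone in its block. Then $p_0,q_0>0$, and Theorem \ref{thm-C} applies.

\emph{Suppose that $q\ge3$ and $pq$ is even.} Lemma \ref{bad-euler} covers every pair except those in (f). For the pairs in (f), either $q=2q'$ and Theorem \ref{thm-so} applies, or $q_0>0$ and $q'\le2$, so that Theorem \ref{thm-C} applies.

\emph{Suppose that $p$ and $q$ are odd.} No Euler class occurs. By Theorem \ref{thm-C} and Lemma \ref{bad}, all orbits are formal exactly when no bad pair $(p',q')$ is possible.

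If $q\le5$ or $p\le9$, the entries are too small to form a bad pair. Every signature other than $(1,0)$ has $a\le2b$, so $p_0\le2q_0+1$. Thus $p>2q$ forces $p'\ge2q'$. If $p=q$, a bad pair requires $|p_0-q_0|\ge4$. Then $\max(p_0,q_0)\ge1+2+3+4$, and so $p\ge16$. Hence no bad pair is possible in (e).

In the remaining cases $7\le q\le p\le2q-1$, and the following choices give bad pairs.
\[
\begin{array}{l|l|l}
\text{case}&(p_0,q_0)&\\ \hline
p=2q-1&(1,0)+(2,1)&p'=2q'-1,\ q'\ge3\\
q+4\le p\le2q-3&(1,0)+(0,1)&q'+2\le p'\le2q'-1\\
p=q+2,\ q\ge9&(0,1)+(1,2)&p'=q'+2,\ q'\ge3\\
p=q\ge17&(0,1)+(1,2)+(2,3)+(4,5)&p'=q'+2,\ q'\ge3
\end{array}
\]
The last assertion of the theorem follows from Proposition \ref{koszul}(1) and Theorem \ref{thm-so}(2).
\end{proof}

\section{Third, fourth and fifth cohomology groups of nilpotent orbits}\label{s6}

\subsection{Degrees at most four}
In cases I and II, and for $\fso(p,q)$ with $q\le2$, Section \ref{s4} already gives closed formulas in these degrees. Indeed, the correction term in Theorem \ref{thm-euler} is divisible by $z^5$. In case III, let $\tau\le2$ be the dimension of the span of the vectors $(a_i,b_i)$, $1\le i\le r$.

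\begin{theorem}\label{low}
For every non-zero nilpotent orbit in the following Lie algebras,
\[
P_{\OC_X}\equiv P_M\,P_{BK}\Big(\frac{1-z^2}{1+z}\Big)^{\nu_2}\Big(\frac{1-z^4}{1+z^3}\Big)^{\nu_4}\pmod{z^5}.
\]
\begin{enumerate}
\item For $\fsp(p,q)$, we have $\nu_2=0$ and $\nu_4=\tau$.
\item For $\fso(p,q)$ with $p,q\ge3$, we have $\nu_2=0$ and $\nu_4=\tau+\tau'$. Here $\tau'$ is the number of distinct monomials $x_ix_j$, $i\ne j$, among the Euler classes that occur.
\item For $\fsu(p,q)$, we have $\nu_2=\tau$, and $\nu_4=0$ if $r=\tau$. If $r>\tau$, then $\nu_4=1$ in each of the following cases, and $\nu_4=2$ otherwise:
\begin{itemize}
\item $r=3$;
\item all the $(a_i,b_i)$, with at most one exception, are proportional;
\item exactly two of the $(a_i,b_i)$ are not proportional to $(p,q)$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{koszul}(2), we must count the minimal generators of $I$ in degrees $2$ and $4$. In (1) and (2), the space $I^4$ is spanned by $\pi_1(a)$, $\pi_1(b)$ and the Euler classes of degree $4$. An Euler class of the form $x_i^2$ is a multiple of $\pi_1(a)$ or $\pi_1(b)$. This proves (1) and (2).

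In (3), clearly $\nu_2=\tau$. Let $W\subset\R^r$ be the common kernel of $\pi_1(a)$ and $\pi_1(b)$. By averaging, $\nu_4$ is the dimension of the span of the quadratic forms $\pi_2(a)|_W$ and $\pi_2(b)|_W$. Their sum is positive definite. This settles the cases $\tau=1$ and $r\le3$.

Let $\tau=2$ and $r\ge4$. Then $\nu_4=1$ exactly when $\pi_2(c)|_W=0$ for some non-zero real combination $c$ of $a$ and $b$. Suppose that such a $c$ has no zero entry. Then $W$ is an isotropic subspace of codimension $2$ for a non-degenerate form, so $r=4$ and $W=W^\perp$. But $(1,1,1,1)$ lies in $W^\perp$ and not in $W$, a contradiction.

So consider $c$ with support $S\subsetneq\{1,\dots,r\}$. The only combinations of $a$ and $b$ supported on $S$ are the multiples of $c$. Hence $W$ projects onto the hyperplane $\sum c_ix_i=0$ in $\R^S$. The non-degenerate form $\sum_Sc_ix_i^2$ vanishes on this hyperplane exactly when $\#S=1$, or $\#S=2$ and $\sum c_i=0$. These are the last two conditions in (3).
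\end{proof}

These conditions are linear in the row lengths. Two signatures are proportional only if they are equal or both have even length. Likewise, a sum of two signatures is proportional to an odd-length signature $(a,b)$ only if it equals $(a,b)$ or $2(a,b)$. So, for a fixed number of rows, $b_1,\dots,b_4$ are determined by linear inequalities and congruences.

\subsection{Degree five}
Let $k,l,m$ be positive integers with $k\ne l$, and put $q:=k+l+m$. Let $\OC(k,l,m)$ be an orbit in $\fsu(q+4,q)$ whose five rows have signatures
\[
(k+1,k),\quad(l+1,l),\quad(m,m),\quad(1,0),\quad(1,0).
\]
Put $Q(k,l,m):=k^2+l^2-m(k+l)-2m^2$.

\begin{theorem}\label{fifth}
If $Q(k,l,m)=0$, then $\OC(k,l,m)$ is formal and $b_5=1$. Otherwise it is not formal and $b_5=0$.

The same holds, with $b_{11}$ in place of $b_5$, for the orbit in $\fsp(q+4,q)$ with these rows. It also holds, with $b_{11}$, for the orbit in $\fso(2q+9,2q+1)$ obtained by taking each row twice and adding the rows $(1,0)$ and $(0,1)$.
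\end{theorem}

\begin{proof}
Only the relations of degree at most $6$ affect $H^5$. We may take them to be $\pi_j(b)$ and $\pi_j(a-b)$ for $j\le3$. Together with $y_1,y_2$, the elements $\pi_1(b),\pi_1(a-b),\pi_2(a-b)$ are polynomial generators of $R$. We may therefore cancel them and work over $\R[y_1,y_2]$.

In this ring $y_3=-(ky_1+ly_2)/m$, and $m\pi_2(b)$ becomes
\[
\phi=k(k+m)y_1^2+2kl\,y_1y_2+l(l+m)y_2^2 .
\]
By Lemma \ref{newton}(1), $\pi_3(b)$ is, modulo $\phi$, a non-zero multiple of $\psi=y_1y_2(ky_1+ly_2)$. As in Lemma \ref{newton}(3), $\pi_3(a-b)$ becomes $3h$, where $h=y_1^3+y_1^2y_2+y_1y_2^2+y_2^3$. Thus $b_5$ is the number of independent linear relations among the four cubics $y_1\phi,\ y_2\phi,\ \psi,\ h$.

The form $\phi$ is positive definite, and $\psi$ is a product of real linear forms, so they are coprime. Hence $y_1\phi,y_2\phi,\psi$ span a hyperplane in the space of cubics, and $(\phi,\psi)$ contains all forms of degree at least $4$. Direct substitution shows that this hyperplane is the kernel of the functional
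\[
y_1^3\mapsto\frac{l(m-l)}{k+m},\qquad y_1^2y_2\mapsto l,\qquad y_1y_2^2\mapsto-k,\qquad y_2^3\mapsto\frac{k(k-m)}{l+m}.
\]
Its value on $h$ is
\[
(l-k)+\frac{l(m^2-l^2)+k(k^2-m^2)}{(k+m)(l+m)}=\frac{(k-l)\,Q(k,l,m)}{(k+m)(l+m)} .
\]
This determines $b_5$. Moreover, $A=\R[y_1,y_2]/(\phi,\psi,h)$ is a complete intersection exactly when $Q=0$.

For the other two orbits no Euler class occurs, and $R=R_0\oplus x_3R_0$. The model is then the sum of two copies of the previous one, now with $\deg y_i=4$, and the second copy is shifted by $2$. The four cubics correspond to cochains of degree $11$. The first copy has no cochains of degree $9$, so the second adds nothing to $H^{11}$. Finally, $A$ is obtained from the previous algebra by adjoining a square root of $y_3$. This does not affect the complete intersection property \cite{Av}.
\end{proof}

\begin{corollary}\label{h10}\mbox{}
\begin{enumerate}
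\item The set of triples $(k,l,m)$ with $H^5(\OC(k,l,m))\ne0$ is not definable in Presburger arithmetic. In particular, it cannot be described by finitely many linear inequalities and congruences.
\item Consider finite collections of families $\OC(k_j(w),l_j(w),m_j(w))$, where $k_j,l_j,m_j$ are affine functions of $w\in\N^N$ and $\N=\{0,1,\dots\}$. No algorithm decides, for a given collection, whether some $w$ makes $H^5$ non-zero for every $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $u,v\in\N$, expansion gives
\[
Q(v+5u+4,\ 2v+17u+35,\ v+8u+17)=10(u^2-v).
\]
So the corresponding orbit has $H^5\ne0$ exactly when $v=u^2$. Presburger definable subsets of $\N$ are eventually periodic \cite{GS}, and the set of squares is not. This proves (1).

Using $(x+y)^2=x^2+2xy+y^2$ and new unknowns, any Diophantine equation over $\N$ becomes a system of equations $L=L'$ and $L=L'^2$. Here $L$ and $L'$ are affine with coefficients in $\N$. An equation $L=L'$ can be replaced by $v=L^2$ and $v=L'^2$, with a new unknown $v$. Now (2) follows from the undecidability of Diophantine equations over $\N$ \cite{Ma}.
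\end{proof}

\end{document}
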